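\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathit{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\vs}{\vspace{0.3cm}}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\LO}{LO}

\begin{document}

\title{On groups with few circular orders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clay, Mann and Rivas proved that a group has either finitely many or uncountably many circular orders, and determined the groups with finitely many. We give a short algebraic proof of their theorem. The hardest part of the original argument is replaced by one induction on the signs with which a group acts on a rational series. Actions on the circle, amenability and the study of orders on Abelian groups are not needed.
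\end{abstract}

\section{Introduction}

Let $G$ be a group, of any cardinality. We write $\LO(G)$ for the set of total orders on $G$ that are preserved by left multiplication, and $\CO(G)$ for the set of cyclic arrangements of $G$ with the same invariance (Definition \ref{def circular}). Their elements are the \emph{left orders} and the \emph{circular orders} of $G$.

The size of $\LO(G)$ is governed by two theorems. Tararin \cite{tararin} described the left-orderable groups for which it is finite, now called \emph{Tararin groups}, and Linnell \cite{linnell} proved that it is never countably infinite. Clay, Mann and Rivas \cite{CMR} found the circular counterpart of both results, and Ba and Clay \cite{BC} later refined the dichotomy to each semiconjugacy class of circular orders. The aim of this note is a short proof of the main theorem of \cite{CMR}.

\vs
\noindent{\bf Theorem A} (Clay--Mann--Rivas){\bf .}
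{\em For a circularly orderable group $G$, the set $\CO(G)$ is finite or uncountable. Furthermore, the following are equivalent:
\begin{enumerate}
\item $\CO(G)$ is finite.
\item $G$ is a finite cyclic group, or $G\simeq T\rtimes\Z_n$ with $n$ even and $T$ a Tararin group, where a generator of $\Z_n$ inverts the quotient of $T$ by its maximal proper convex subgroup $T_1$.
\end{enumerate}
}

The only earlier proof that we know is the one in \cite{CMR}. Its difficulty lies in showing that 2 implies 1. That argument develops a calculus of ``inverting bases'', reduces to $n=2$, passes to an action on the circle, and applies rotation numbers together with Morris' theorem on amenable groups \cite{morris}. It ends with invariant measures on the line and a case analysis of parities, which show that a certain subgroup is again a Tararin group. The converse relies on a second theorem of \cite{CMR}, that no circular order on an infinite Abelian group is isolated.

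Our main tool is the homomorphism $\eps:G\to\{\pm1\}^r$ recording the signs with which $G=T\rtimes\Z_n$ acts on the $r$ factors of the rational series of $T$. It is surjective. A nonzero homomorphism from a subgroup to $\R$ forces one sign to be trivial on that subgroup, whereas passing to the kernel of a map with locally cyclic image shrinks the group of signs by index at most two. These two facts balance exactly. As a result, the convex subgroups of a circular order are determined one after another once the first is known (Proposition \ref{prop count}). For the converse, we deform a single homomorphism $G\to\R/\Z$, so the theorem on Abelian groups is neither used nor reproved.

We quote four results: \v{Z}eleva's lifting construction and the theorems of Conrad, Tararin and Linnell. All four are also used in \cite{CMR}. No result of \cite{CMR} is assumed, but several of its ideas are kept, and we credit them where they occur. References to \cite{CMR} follow the numbering of the arXiv version of April 2017.

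\paragraph{Outline.}
Section \ref{sec prelim} fixes definitions and describes the circular orders that are bi-invariant on a subgroup of finite index. In Section \ref{sec finite} we prove that 2 implies 1. In Section \ref{sec countable} we prove that 2 holds whenever $\CO(G)$ is countable, which gives the rest of Theorem A.

\section{Preliminaries}\label{sec prelim}

\begin{defi}\label{def circular}
A \emph{circular order} on a group $G$ is a map $c:G^3\to\{0,\pm1\}$ that vanishes exactly on the triples with a repeated entry and satisfies, for all $g,g_1,\dots,g_4\in G$,
\begin{gather*}
c(g_2,g_3,g_4)-c(g_1,g_3,g_4)+c(g_1,g_2,g_4)-c(g_1,g_2,g_3)=0,\\
c(gg_1,gg_2,gg_3)=c(g_1,g_2,g_3).
\end{gather*}
It is \emph{bi-invariant on} a subgroup $L$ if also $c(g_1g,g_2g,g_3g)=c(g_1,g_2,g_3)$ for all $g,g_1,g_2,g_3\in L$.
\end{defi}

Being closed in $\{0,\pm1\}^{G^3}$, the space $\CO(G)$ is compact and Hausdorff. The group $G$ acts on it by homeomorphisms, through $(g\cdot c)(g_1,g_2,g_3)=c(g_1g,g_2g,g_3g)$.

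We use some elementary facts about left orders without comment. Left-orderable groups are torsion free, and an extension of one left-orderable group by another is left-orderable. A subgroup is \emph{convex} if it contains every element lying between two of its elements. Convex subgroups form a chain, and if a convex subgroup contains $g^k$ for some $k\neq0$, then it contains $g$. A left order is \emph{Conradian} if for all $f,g>\id$ there is $k\geq1$ with $fg^k>g$. This property passes to subgroups.

\begin{thm}[Conrad {\cite[Theorem 4.1]{conrad}}; see also {\cite[\S3.2]{DNR}}]\label{thm conrad}
Let $\Gamma$ be a group with a Conradian order, and suppose that $z>\id$ lies in no proper convex subgroup. Then there is a nondecreasing homomorphism $\tau:\Gamma\to\R$ with $\tau(z)=1$.
\end{thm}

This is Conrad's theorem for the convex jump from the union of all proper convex subgroups to $\Gamma$.

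\begin{thm}[Linnell \cite{linnell}]\label{thm linnell}
There is no group with a countably infinite set of left orders.
\end{thm}

A \emph{lift} of $G$ is a left-ordered group $\Gamma$ with a surjective homomorphism $\pi:\Gamma\to G$ whose kernel is generated by a central element $z>\id$ that is \emph{cofinal}, meaning that every element of $\Gamma$ lies between two powers of $z$. Then $\pi$ maps the interval $[\id,z)$ bijectively onto $G$. For distinct $x_1,x_2,x_3\in[\id,z)$, let $c(\pi x_1,\pi x_2,\pi x_3)$ be the sign of the permutation that sorts $x_1,x_2,x_3$ increasingly.

\begin{thm}[\v{Z}eleva \cite{zheleva}; see {\cite[\S2]{CG}}]\label{thm lift}
This rule defines a circular order on $G$. Every circular order comes from a lift, which is unique up to an isomorphism of ordered groups commuting with $\pi$.
\end{thm}

\subsection{Lexicographic circular orders}

All the circular orders that we shall meet come from the following familiar construction.

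\begin{constr}\label{constr lex}
Let $\rho:G\to\R/\Z$ be a homomorphism and $\prec$ a left order on $\ker\rho$. Put
$$\Gamma_\rho=\{(g,u)\in G\times\R : \rho(g)=u+\Z\},$$
and call $(g,u)$ positive if $u>0$, or if $u=0$ and $g\succ\id$. With the projection to $G$ and $z=(\id,1)$, this is a lift of $G$. We denote the resulting circular order by $c_{\rho,\prec}$.
\end{constr}

Part 2 of the next proposition is a form of \cite[Corollary 2.13]{CMR}, and has a linear antecedent in \cite{RR}. We prove it directly, adapting a chain of inequalities from \cite[Proposition 2.11]{CMR}.

\begin{prop}\label{prop lex}
Let $G$ be any group.
\begin{enumerate}
\item Distinct pairs $(\rho,\prec)$ give distinct circular orders $c_{\rho,\prec}$.
\item If $c\in\CO(G)$ is bi-invariant on a subgroup $L$ of finite index, then $c=c_{\rho,\prec}$ for some pair in which $\prec$ is Conradian.
\end{enumerate}
\end{prop}

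\begin{proof}
For 1, by the uniqueness in Theorem \ref{thm lift} it is enough to recover the pair from its lift. The second coordinate is the only nondecreasing homomorphism $\tau:\Gamma_\rho\to\R$ with $\tau(z)=1$, since $z^k\leq x^m<z^{k+1}$ forces $k\leq m\tau(x)\leq k+1$. Now $\rho\circ\pi=\tau \bmod \Z$, and $\pi$ carries the order of $\ker\tau$ to $\prec$.

For 2, let $\Gamma$ be the lift of $c$, and choose $N\geq1$ with $g^N\in L$ for all $g\in G$. We claim that $xy>y$ whenever $x>\id$ and $\pi y\in L$. Suppose instead that $xy<y$. As $z$ is central, we may assume that $\id\leq y<z$. The sequence $x^ky$ is decreasing in $k$, so $w=x^N$ satisfies
$$\id<w<w^2\leq w^2y<wy<y<z.$$
Thus $c$ takes the value $1$ on the image of $(\id,w,w^2)$ and the value $-1$ on the image of $(y,wy,w^2y)$. This contradicts bi-invariance on $L$ and proves the claim.

It follows that $xy^N>y^N\geq y$ for all $x,y>\id$, so the order of $\Gamma$ is Conradian. Since $z$ is cofinal, Theorem \ref{thm conrad} gives a nondecreasing homomorphism $\tau:\Gamma\to\R$ with $\tau(z)=1$. Define $\rho(\pi x)=\tau(x)+\Z$. Then $\pi$ maps $\ker\tau$ isomorphically onto $\ker\rho$, which thereby receives a Conradian order $\prec$, and $x\mapsto(\pi x,\tau x)$ is an isomorphism of lifts from $\Gamma$ to $\Gamma_\rho$.
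\end{proof}

\section{Groups with finitely many circular orders}\label{sec finite}

\paragraph{Tararin groups.}
Every automorphism of a nonzero subgroup of $\Q$ is multiplication by a rational number. It preserves or exchanges the two orders of the subgroup according to the sign of that number.

\begin{thm}[Tararin \cite{tararin}; see {\cite[Theorem 5.2.1]{KM}}]\label{thm tararin}
A nontrivial left-orderable group $T$ has finitely many left orders if and only if it has a series of normal subgroups
$$T=T_0\rhd T_1\rhd\dots\rhd T_r=\{\id\}$$
such that each $T_i/T_{i+1}$ is isomorphic to a nonzero subgroup of $\Q$ and, for $1\leq i<r$, some element of $T_{i-1}$ acts on $T_i/T_{i+1}$ by a negative number. In that case the series is unique, hence characteristic. The left orders of $T$ are the $2^r$ lexicographic orders obtained by ordering each factor, and in all of them $T_1$ is the maximal proper convex subgroup.
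\end{thm}

The goal of this section is the following statement, which gives the implication from 2 to 1 in Theorem A. (A finite group obviously has finitely many circular orders.)

\begin{thm}\label{thm finite}
Let $G=T\rtimes\Z_n$, where $T$ is a Tararin group with series of length $r\geq1$, and a generator $t$ of $\Z_n$ inverts $T/T_1$. Then $G/[G,G]$ is finite, and $|\CO(G)|\leq 2^r\,|G/[G,G]|$.
\end{thm}

\subsection{Signs and algebraic structure}

\begin{notation}
Suppose that a nontrivial Tararin group $T$ is normal in a group $G$. Each $T_i$ is then normal in $G$. For $0\leq i<r$, let $\eps_i(g)$ be the sign of the number by which conjugation by $g$ multiplies $T_i/T_{i+1}$. This defines a homomorphism $\eps=(\eps_0,\dots,\eps_{r-1}):G\to\{\pm1\}^r$. We call $s\in G$ \emph{reversing} if $\eps(s)=(-1,\dots,-1)$.
\end{notation}

\begin{lem}\label{lem signs}
In this situation, suppose that $t\in G$ has $\eps_0(t)=-1$. Then $\eps$ is surjective and the coset $tT$ contains a reversing element. A reversing element commutes with no nontrivial element of $T$.
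\end{lem}

\begin{proof}
For $1\leq i<r$, some element of $T_{i-1}$ has $\eps_i=-1$, and every element of $T_{i-1}$ has $\eps_0=\dots=\eps_{i-1}=1$. By triangularity, $\eps(T)=\{1\}\times\{\pm1\}^{r-1}$, which gives the first two assertions. If $s$ commutes with an element of $T_i\setminus T_{i+1}$, then it multiplies $T_i/T_{i+1}$ by $1$, so it is not reversing.
\end{proof}

For the rest of Section \ref{sec finite}, $G$ is as in Theorem \ref{thm finite}. The subgroup in the next lemma is shown to be Abelian in \cite[Proposition 4.9]{CMR} by a longer induction. The first two sentences of our proof follow \cite[Lemma 4.10]{CMR}.

\begin{lem}\label{lem abelian}
The finite index subgroup $A=T\cap\ker\eps$ is Abelian, and $G/[G,G]$ is finite.
\end{lem}

\begin{proof}
All signs of $t^2$ are positive, so conjugation by $t^2$ preserves the left orders of $T$. An order-preserving bijection of finite order is the identity, so $t^2$ is central in $G$.

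If $s\in tT$ is reversing, then $s^2t^{-2}$ lies in $T$ and commutes with $s$, so $s^2=t^2$ by Lemma \ref{lem signs}. Fix such an $s$. For $a\in A$, the element $sa\in tT$ is also reversing. Hence $(sa)^2=s^2$, that is, $s^{-1}as=a^{-1}$. Thus inversion is an automorphism of $A$, and $A$ is Abelian.

The same relation shows that $[G,G]$ contains $A^2=\{a^2:a\in A\}$. The group $A/A^2$ is finite, because the subgroups $A\cap T_i$ induce on it a finite series whose factors are locally cyclic of exponent at most two.
\end{proof}

\subsection{Counting Conradian orders}

For a subgroup $K\subseteq G$, write $K_i=K\cap T_i$ and $I(K)=\{i: K_i\neq K_{i+1}\}$. Note that $K_0$ has finite index in $K$, and that $K_i/K_{i+1}$ embeds in $T_i/T_{i+1}$, hence in $\Q$.

\begin{defi}
The subgroup $K$ is \emph{wide} if its image under $(\eps_i)_{i\in I(K)}$ has index at most two in $\{\pm1\}^{I(K)}$.
\end{defi}

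\begin{lem}\label{lem wide}
Let $K'\lhd K\subseteq G$ with $K/K'$ locally cyclic. If $K$ maps onto $\{\pm1\}^{I(K')}$, then $K'$ is wide.
\end{lem}

\begin{proof}
The quotient of $\{\pm1\}^{I(K')}$ by the image of $K'$ is a quotient of $K/K'$. It is therefore cyclic, of order at most two.
\end{proof}

We come to the central step. As in \cite[Proposition 4.20]{CMR}, we pass repeatedly to the kernel of an essentially unique homomorphism to $\R$. What makes the induction short is that wideness both forces this uniqueness and is inherited by the kernel.

\begin{prop}\label{prop count}
A wide subgroup $K$ has at most $2^{|I(K)|}$ Conradian orders.
\end{prop}

\begin{proof}
We induct on $|I(K)|$. We may assume that $K$ is nontrivial and has a Conradian order. Then $K$ is infinite, so $I(K)\neq\emptyset$.

\medskip
\noindent\emph{Step 1. Each Conradian order on $K$ admits a nonzero nondecreasing homomorphism to $\R$.}
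Pick a positive element $a_j\in K_j\setminus K_{j+1}$ for each $j\in I(K)$, and let $z$ be the largest of them. A convex subgroup $C$ containing $z$ contains every $a_j$. For $j\in I(K)$, each element of $K_j$ has a power with nonzero exponent in $\langle a_j\rangle K_{j+1}$. By descending induction on $j$ we get $K_0\subseteq C$, and then $C=K$ since $K_0$ has finite index. Now apply Theorem \ref{thm conrad}.

\medskip
\noindent\emph{Step 2. Up to scale, there is only one nonzero homomorphism $K\to\R$.}
Let $\lambda$ be any such homomorphism. It is nonzero on $K_0$, so there is a largest $i$ with $\lambda(K_i)\neq0$. Then $i\in I(K)$, and $\lambda$ induces a nonzero, hence injective, homomorphism on $K_i/K_{i+1}\subseteq\Q$. Since $\lambda$ is invariant under conjugation, $K$ acts trivially on $K_i/K_{i+1}$, so $\eps_i$ is trivial on $K$. As $K$ is wide, its image in $\{\pm1\}^{I(K)}$ must be the whole subgroup where the $i$-th coordinate is $1$. Therefore
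\begin{equation}\label{eq onto}
K \text{ maps onto } \{\pm1\}^{I(K)\setminus\{i\}}.
\end{equation}
In particular $i$ is the only index in $I(K)$ whose sign is trivial on $K$, so it does not depend on $\lambda$.

Fix $a\in K_i\setminus K_{i+1}$. We have shown that no nonzero homomorphism $K\to\R$ vanishes at $a$. So exactly one homomorphism $\lambda$ has $\lambda(a)=1$, and the others are its real multiples. Moreover $\lambda(K)\subseteq\Q$, since by uniqueness $\lambda$ is unchanged by composition with a $\Q$-linear projection of $\R$ onto $\Q$.

\medskip
\noindent\emph{Step 3. Induction.}
Let $K'=\ker\lambda$. Because $\lambda$ is injective on $K_i/K_{i+1}$, we have $I(K')\subseteq I(K)\setminus\{i\}$. Because $K/K'$ embeds in $\Q$, \eqref{eq onto} and Lemma \ref{lem wide} show that $K'$ is wide. Hence $K'$ has at most $2^{|I(K)|-1}$ Conradian orders. By Steps 1 and 2, every Conradian order on $K$ makes one of $\lambda$ and $-\lambda$ nondecreasing. The order is determined by this choice and by its restriction to $K'$.
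\end{proof}

\subsection{Proof of Theorem \ref{thm finite}}

Every $c\in\CO(G)$ is bi-invariant on the Abelian subgroup $A$ of Lemma \ref{lem abelian}. By Proposition \ref{prop lex}, $c=c_{\rho,\prec}$ with $\prec$ Conradian. Since $G/[G,G]$ is finite, there are $|G/[G,G]|$ homomorphisms $\rho:G\to\R/\Z$, and each has finite cyclic image. Since $\eps$ is surjective, Lemma \ref{lem wide} shows that $\ker\rho$ is wide. By Proposition \ref{prop count}, each $\rho$ leaves at most $2^r$ choices for $\prec$. \hfill$\square$

\subsection{The value of $|\CO(G)|$}

The proof also yields a count, which is not needed for Theorem A. If $\ker\rho$ is left-orderable, then it has finitely many left orders by Theorem \ref{thm finite} and Proposition \ref{prop lex}(1). Having finite index in $G$, it has Hirsch length $r$, so by Theorem \ref{thm tararin} it has exactly $2^r$ left orders. Thus
$$|\CO(G)|=2^r\cdot\#\{\rho:G\to\R/\Z \text{ a homomorphism with left-orderable kernel}\}.$$
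For instance, let $G=\langle a,t\mid t^4,\ tat^{-1}=a^{-1}\rangle$. The relevant homomorphisms are given by $\rho(t)=\pm\frac14$ and $\rho(a)\in\{0,\frac12\}$, with kernel $\langle a\rangle$ or $\langle at^2\rangle$. So $|\CO(G)|=8$. The discussion in \cite[\S4.5]{CMR}, which would give $4$ for this group, does not account for the second kernel.

\section{A countable $\CO(G)$ is finite}\label{sec countable}

The following theorem completes the proof of Theorem A. It shows that 1 implies 2, and together with Theorem \ref{thm finite} it excludes a countably infinite $\CO(G)$.

\begin{thm}\label{thm countable}
If $\CO(G)$ is nonempty and at most countable, then $G$ satisfies condition 2 of Theorem A.
\end{thm}

The first step below is Linnell's finite orbit argument \cite{linnell}. Both it and the splitting in the last step appear in \cite[\S5]{CMR}. The two middle steps take the place of \cite[\S3]{CMR}, where related perturbations are applied to subgroups of the circle.

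\begin{proof}
\emph{Step 1. There is a homomorphism $\rho:G\to\R/\Z$ whose kernel is trivial or a Tararin group.}
By compactness, $\CO(G)$ contains a minimal nonempty closed $G$-invariant set $M$. By Baire's theorem, $M$ has an isolated point. The non-isolated points of $M$ thus form a proper closed invariant subset, which must be empty. So $M$ is finite.

An order $c\in M$ is bi-invariant on its stabilizer, which has finite index. By Proposition \ref{prop lex}(2), $c=c_{\rho,\prec}$ for some pair $(\rho,\prec)$. Put $T=\ker\rho$. By Proposition \ref{prop lex}(1), the nonempty set $\LO(T)$ is at most countable, hence finite by Theorem \ref{thm linnell}. Proposition \ref{prop lex}(1) also shows that
\begin{equation}\label{eq few}
\text{at most countably many homomorphisms } G\to\R/\Z \text{ have left-orderable kernel.}
\end{equation}

\noindent\emph{Step 2. Every Abelian quotient of $G$ is a torsion group.}
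Otherwise, since $\R$ is divisible, there is a homomorphism $\lambda:G\to\R$ taking the value $1$. The homomorphisms $\rho_u=\rho+u\lambda \bmod\Z$, for $0\leq u<1$, are pairwise distinct. The restriction of $\lambda$ to $\ker\rho_u$ has its kernel in $T$ and its image in $\R$. So every $\ker\rho_u$ is left-orderable, contradicting \eqref{eq few}.

\medskip
\noindent\emph{Step 3. The group $Q=\rho(G)$ is finite cyclic.}
By Step 2, $Q\subseteq\Q/\Z$, so $Q$ is the direct sum of its primary components $Q_p$, each cyclic or a Pr\"ufer group. Suppose that $Q$ is infinite. Then either some $Q_p$ is a Pr\"ufer group, on which the $p$-adic units act faithfully, or $Q_p\neq0$ for infinitely many odd primes $p$, and we may invert any set of these components. In both cases $Q$ has uncountably many automorphisms $\alpha$. The homomorphisms $\alpha\circ\rho$ are distinct and have kernel $T$, contradicting \eqref{eq few}.

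\medskip
\noindent\emph{Step 4. The extension splits.}
If $T$ is trivial, then $G$ is finite cyclic. Otherwise, let $n=|Q|$ and let $t\in G$ map to a generator of $Q$. Conjugation by $t$ multiplies $T/T_1$ by a rational number $q$, and $q^n=1$ because $t^n\in T$. If $q=1$, then $G/T_1$ is Abelian and not torsion, contrary to Step 2. So $q=-1$ and $n$ is even.

By Lemma \ref{lem signs}, the coset $tT$ contains a reversing element $s$. The element $s^n$ lies in $T$ and commutes with $s$, so it is trivial by the same lemma. Hence $G=T\rtimes\langle s\rangle$, where $s$ has order $n$ and inverts $T/T_1$.
\end{proof}

\end{document}
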